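\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\F{\mathscr F}\def\d{{\rm d}}\def\e{{\rm e}}\def\Lip{{\rm Lip}}

\title{\bf Strong Solutions and Gradient Estimates for Obliquely Reflected SDEs
with Singular Drift in Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-degenerate SDE constrained to a convex domain by a Lipschitz
continuous Skorokhod map. The domain may have corners, the reflection may be
oblique, and the solution need not be a semimartingale. We prove that the equation
has a unique strong solution for every bounded measurable drift, and for every drift
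with sufficiently high uniformly local integrability. This extends the
Zvonkin--Veretennikov theorem to Harrison--Reiman diffusions in the orthant and to
generalized processor sharing diffusions. The solution is Lipschitz in mean square
with respect to the starting point, and its semigroup satisfies gradient estimates
and a log-Harnack inequality.
\end{abstract}

\section{Introduction}

Let $G\subsetneq\R^d$ be a closed convex set with interior $G^\circ$, and put
$\delta(x)={\rm dist}(x,\R^d\setminus G)$. Let $\mathscr C_G$ be the set of
continuous paths $\psi:[0,\infty)\to\R^d$ with $\psi(0)\in G$, and let $W$ be a
$d$-dimensional Brownian motion on a filtered probability space
$(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfying the usual conditions. We study the
reflected equation
\begin{equation}\label{E}
X=\Gamma\bigg(x+\int_0^\cdot b_t(X_t)\,\d t+\int_0^\cdot\sigma(X_t)\,\d W_t\bigg),
\end{equation}
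where $b:[0,\infty)\times G\to\R^d$ is measurable and
$\Gamma:\mathscr C_G\to C([0,\infty);G)$ is a constraining map with
$\Gamma\psi(0)=\psi(0)$. Matrices carry the Hilbert--Schmidt norm, and $B(x,r)$ is a
closed ball. The following two assumptions are in force throughout.

\begin{enumerate}
\item[{\bf(a1)}] There is $c_0\in(0,1)$ such that $G\cap B(x,r)$ contains a ball of
radius $c_0r$ for all $x\in G$ and $r\in(0,1]$. There is $K\ge1$ such that for all
$\psi,\psi'\in\mathscr C_G$ and $t\ge0$:
\begin{enumerate}
\item[(i)] $\sup_{[0,t]}|\Gamma\psi-\Gamma\psi'|\le K\sup_{[0,t]}|\psi-\psi'|$;
\item[(ii)] $\Gamma\psi(t+\cdot)=\Gamma\big(\Gamma\psi(t)+\psi(t+\cdot)-\psi(t)\big)$;
\item[(iii)] $\Gamma\psi-\psi$ is constant on each interval on which
$\Gamma\psi\in G^\circ$.
\end{enumerate}
\item[{\bf(a2)}] $\sigma:\R^d\to\R^{d\times d}$ is bounded and Lipschitz
continuous, and has a bounded inverse.
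\end{enumerate}

The condition on $G$ holds for all convex polyhedra and all bounded convex sets with
non-empty interior. Properties (ii) and (iii) hold for the solution map of any
uniquely solvable Skorokhod problem, or extended Skorokhod problem in the sense of
\cite{Ra}. So the substance of {\bf(a1)} is the Lipschitz property (i), the standard
hypothesis in the theory of constrained diffusions \cite{ABD,DI,Ra}. The basic
example is $G=[0,\infty)^d$ with a reflection matrix $R=I-Q$, where $(|Q_{ij}|)$ has
spectral radius less than $1$ \cite{HR,DI}. Then \eqref{E} reads
\begin{equation}\label{HR}
\d X_t=b_t(X_t)\,\d t+\sigma(X_t)\,\d W_t+R\,\d\ell_t,
\end{equation}
where $\ell^i$ is increasing and grows only on $\{X^i=0\}$. A second example is the
generalized processor sharing model. Its extended Skorokhod map is Lipschitz
\cite{Ra}, but the associated diffusion is not a semimartingale \cite{KaR}.

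Let us recall what is known. Without a boundary, non-degenerate noise gives pathwise
uniqueness for bounded measurable drifts \cite{Z,V} and for integrable singular
drifts \cite{KR,ZX}. For reflected equations, the one-dimensional case is treated in
\cite{ZT}, and drifts satisfying a monotonicity condition in \cite{MR}. The closest
results are those of Yang and Zhang \cite{YZ} for bounded measurable drifts and of
Wang \cite{W23} for singular drifts. Both concern normal reflection at a smooth
boundary, and both rely on second order estimates up to the boundary for the
Kolmogorov equation.

For oblique reflection in polyhedra, strong well-posedness and differentiability are
available for regular coefficients \cite{ABD,Ra,LR}, and certain discontinuous drifts
of a special structure are treated in \cite{ABR}. For a general bounded measurable
drift, Girsanov's theorem gives only a weak solution. Such drifts arise as feedback
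controls of queueing networks in heavy traffic \cite{Bu,AHS}. To the best of our
knowledge, it has remained open whether these weak solutions are strong, even for
\eqref{HR} with $d=2$ and $\sigma=I$.

We answer this question for every map satisfying {\bf(a1)}. For $T>0$ and $p\ge1$ let
$$\|f\|_{T,p}=\sup_{x\in\R^d}\bigg(\int_0^T\!\!\int_{G\cap B(x,1)}
|f_t(y)|^p\,\d y\,\d t\bigg)^{1/p}.$$
Our condition on the drift involves an exponent $p_0<\infty$, defined in \eqref{p0}
below. It depends only on $d,c_0,K,\|\sigma\|_\infty$ and $\|\sigma^{-1}\|_\infty$.

\begin{enumerate}
\item[{\bf(a3)}] There is $p\in[p_0,\infty)$ such that $\|b\|_{T,p}<\infty$ for all
$T>0$.
\end{enumerate}
Every bounded measurable drift satisfies {\bf(a3)}.

\begin{defn}
A continuous adapted $G$-valued process $(X_t)_{t\ge s}$ is a solution to \eqref{E}
starting from $(s,x)$ if $\P$-a.s.\ $\int_s^t|b_r(X_r)|^2\d r<\infty$ for all
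$t\ge s$, and
$$X_{s+\cdot}=\Gamma\bigg(x+\int_s^{s+\cdot}b_r(X_r)\,\d r
+\int_s^{s+\cdot}\sigma(X_r)\,\d W_r\bigg).$$
It is called strong if it is adapted to the completed filtration of $W$.
\end{defn}

\begin{thm}\label{T1}
Assume {\bf(a1)}, {\bf(a2)} and {\bf(a3)}.
\begin{enumerate}
\item[$(1)$] For any $s\ge0$ and $x\in G$, pathwise uniqueness holds for \eqref{E},
and there is a strong solution $X^{s,x}$ starting from $(s,x)$.
\item[$(2)$] For any $T>0$ there is a constant $C$ such that
$$\E\sup_{t\in[s,T]}|X_t^{s,x}-X_t^{s,y}|^2\le C|x-y|^2,
\qquad s\in[0,T],\ x,y\in G.$$
The constant depends on $b$ only through $p$ and $\|b\|_{T,p}$.
\end{enumerate}
\end{thm}

Compared with \cite{YZ,W23}, the new features are that the boundary may have corners,
that the direction of reflection may be oblique and discontinuous, and that the
constraining term may have infinite variation. In particular, under any bounded
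measurable Markov feedback, the controlled diffusion \eqref{HR} is a functional of
the driving noise.

The proof uses Zvonkin's transform. As in \cite{DF,W16}, we construct it from a
resolvent equation for the driftless semigroup, which needs only a first order
gradient estimate. The difficulty is that the transformed equation contains the
martingale $\int(\nabla u)\sigma\,\d W$, and {\bf(a1)} gives no estimate on
$\nabla^2u$ up to the boundary.

We therefore split $u$ into dyadic scales. Scales finer than the distance to the
boundary are handled by interior estimates and maximal functions, as in
\cite{CD,ZX}. Each coarser scale is handled by a Caccioppoli type inequality along
the pair of solutions, which involves no second derivatives of $u$. These
contributions are summable because a solution spends only a time of order $r^\kappa$
within distance $r$ of the boundary. Estimating an additive functional in $L^2$ scale
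by scale is also the principle behind stochastic sewing \cite{Le}.

Next, let $P_{s,t}f(x)=\E f(X_t^{s,x})$ and $P_t=P_{0,t}$. For a Lipschitz function
$f$ on $G$, let $\Lip(f)$ be its Lipschitz constant and
$$|\nabla f|(x)=\limsup_{G\ni y\to x}\frac{|f(y)-f(x)|}{|y-x|}.$$

\begin{thm}\label{T2}
Assume {\bf(a1)}, {\bf(a2)} and {\bf(a3)}. For any $T>0$ there is a constant $C$ such
that the following hold for all $t\in(0,T]$.
\begin{enumerate}
\item[$(1)$] For bounded Lipschitz $f$, we have $|\nabla P_tf|^2\le CP_t|\nabla f|^2$
and
$$\frac tC|\nabla P_tf|^2\le P_tf^2-(P_tf)^2\le Ct\,P_t|\nabla f|^2 .$$
\item[$(2)$] For bounded measurable $f$, we have
$\Lip(P_tf)\le Ct^{-1/2}\|f\|_\infty$. If moreover $f\ge1$, then
$$P_t\log f(y)\le\log P_tf(x)+\frac{C|x-y|^2}t,\qquad x,y\in G.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (1) The exponent $p_0$ is not optimized, and we do not reach
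the range $p>d+2$ known in the whole space \cite{KR}. Skorokhod problems whose
solution map is not Lipschitz are not covered.

(2) Inequalities like those in Theorem \ref{T2} are proved in \cite{W16} for Dini
continuous drifts without a boundary, and in \cite{W23} for smooth domains. Once
Theorem \ref{T1}(2) is known, we derive them by the semigroup interpolation of
\cite{BGL,RW}.

\

Section 2 contains estimates for the equation without drift. In Section 3 we represent
the drift term by resolvents at all dyadic scales. Section 4 gives the stability
estimate which implies pathwise uniqueness. Theorems \ref{T1} and \ref{T2} are proved
in Sections 5 and 6.

\section{Estimates for the equation without drift}

Fix $T>0$ and write $\|f\|_p=\|f\|_{T,p}$. The letter $C$ denotes constants which may
depend on $d,c_0,K,\sigma,T,p$ and $\|b\|_p$, and may change from line to line.

By (iii), $\Gamma\psi=\psi$ if $\psi$ takes values in $G^\circ$. By (i) and convexity,
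the same holds if $\psi$ takes values in $G$. Comparing with a constant path and using
(ii), we get
\begin{equation}\label{osc}
\sup_{[s,t]}|\Gamma\psi-\Gamma\psi(s)|\le K\sup_{[s,t]}|\psi-\psi(s)|.
\end{equation}
For $b=0$, Picard iteration and Gronwall's lemma give a unique strong solution
$Z^{s,x}$, which is a time-homogeneous strong Markov process. Write $Z^x=Z^{0,x}$ and
$P_t^0f(x)=\E f(Z_t^x)$. With $C_0=4K^2\|\sigma\|_\infty^2$,
\begin{equation}\label{Z}
\E\sup_{t\le T}|Z_t^x-Z_t^y|^2\le C|x-y|^2,\qquad
\E\sup_{r\le t}|Z_r^x-x|^2\le C_0t .
\end{equation}

Let $L=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}\partial_i\partial_j$. We use the
following classical facts, where $p>d+2$.
\begin{enumerate}
\item[(F1)] If $\d\xi_t=\sigma(\xi_t)\d W_t$, $\xi_s=y$, and $\tau$ is the exit time
from $B(y,1)$, then
$$\E\int_s^{\tau\wedge T}|f_t(\xi_t)|\,\d t\le C\|f\|_{L^{d+1}([0,T]\times B(y,1))}.$$
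It\^o's formula holds along $\xi$ for functions in $W^{1,2}_{p,loc}$
\cite[Chapter 2]{K1}.
\item[(F2)] For $F\in L^p([0,t_1]\times\R^d)$, the problem $(\partial_t+L)v=-F$,
$v_{t_1}=0$ has a solution in $W_p^{1,2}$. Functions in this space are continuous
together with their spatial gradients. If
$v\in W^{1,2}_{p,loc}([0,\infty)\times\R^d)$ vanishes for $t\ge T$, then
$$\|\nabla^2v\|_{L^p([0,T]\times B(x,2))}\le
C\big\||(\partial_t+L)v|+|v|\big\|_{L^p([0,T]\times B(x,3))}.$$
See \cite{K2}.
\item[(F3)] For an open ball $D$, the equation $(\partial_t+L)v=0$ with continuous
terminal and lateral data has a solution in
$C^{1,2}([0,t_1)\times D)\cap C([0,t_1]\times\bar D)$ \cite[Chapter 3]{Fr}.
\end{enumerate}

For an interval $I=[s_0,s_1]\subset[0,T]$ and a measurable function $f$, define
$$N_I(f)=\sup_{s\in I,\,x\in G}\E\int_s^{s_1}|f_t(Z_t^{s,x})|\,\d t,
\qquad N=N_{[0,T]}.$$
The first lemma bounds the time spent near the boundary. Its proof is an iteration of
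Krylov--Safonov type.

\begin{lem}\label{L1}
There is $\kappa\in(0,1]$, depending only on $d,c_0,K,\|\sigma\|_\infty$ and
$\|\sigma^{-1}\|_\infty$, such that $N(1_{\{\delta\le r\}})\le Cr^\kappa$ for all
$r>0$. In particular, $Z_t^{s,x}\in G^\circ$ for a.e.\ $(t,\omega)$.
\end{lem}

\begin{proof}
(a) Let $\Lambda=\max\{2,3K\|\sigma\|_\infty\}/c_0$ and $t_0=\Lambda^{-2}$. We first
show that
\begin{equation}\label{in}
\P\big(\delta(Z_t^x)\ge\sqrt t\,\big)\ge
c_1:=\tfrac14\e^{-\|\sigma^{-1}\|_\infty^2\Lambda^2},
\qquad x\in G,\ t\in(0,t_0].
\end{equation}
Choose $x'$ with $B(x',c_0\Lambda\sqrt t)\subset G\cap B(x,\Lambda\sqrt t)$. The
segment $l(s)=x+\frac st(x'-x)$, $s\le t$, lies in $G$, so $\Gamma l=l$ on $[0,t]$.
Put $\theta_s=\sigma^{-1}(Z_s^x)(x'-x)/t$, and let $\Q$ be the Girsanov measure under
which $\tilde W=W-\int_0^\cdot\theta_s\d s$ is a Brownian motion on $[0,t]$. Then
$$Z^x=\Gamma\Big(l+\int_0^\cdot\sigma(Z_s^x)\,\d\tilde W_s\Big),\qquad
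\E\Big(\frac{\d\Q}{\d\P}\Big)^2\le\e^{\|\sigma^{-1}\|_\infty^2\Lambda^2}.$$
By Doob's inequality, the event
$$A=\Big\{\sup_{s\le t}\Big|\int_0^s\sigma(Z^x)\,\d\tilde W\Big|
\le\frac{c_0\Lambda\sqrt t}{2K}\Big\}$$
has $\Q(A)\ge\frac12$. Hence $\P(A)\ge c_1$ by the Cauchy--Schwarz inequality. On $A$,
(i) gives $|Z_t^x-x'|\le c_0\Lambda\sqrt t/2$, so
$\delta(Z_t^x)\ge c_0\Lambda\sqrt t/2\ge\sqrt t$.

(b) Fix $r>0$ and let
$m(t)=\sup_x\E\int_0^t1_{\{\delta(Z_s^x)\le r\}}\d s$. Fix an even integer
$n\ge32C_0$. For $16r^2\le t\le t_0$, cut $[0,t]$ into $n$ equal blocks. By the Markov
property, each block contributes at most $m(t/n)$.

Suppose that a block starts at a point with $\delta\ge\sqrt{t/2}$. To reach
$\{\delta\le r\}$ the process must then move by at least $\sqrt t/4$. By \eqref{Z},
this happens within the block with probability at most $16C_0/n\le\frac12$. By the
strong Markov property, such a block contributes at most $\frac12m(t/n)$. By
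\eqref{in}, each of the last $n/2$ blocks starts at such a point with probability at
least $c_1$. Therefore
$$\frac{m(t)}t\le\Big(1-\frac{c_1}4\Big)\frac{m(t/n)}{t/n},
\qquad 16r^2\le t\le t_0 .$$
Since $m(t)\le t$, iteration from $t=t_0$ gives $m(t_0)\le Cr^\kappa$ with
$\kappa=\min\{1,2|\log(1-c_1/4)|/\log n\}$. The Markov property extends the bound to
$[0,T]$.
\end{proof}

\begin{lem}\label{L2}
Let $q=(d+1)(2+2/\kappa)$. Then $N(f)\le C\|f\|_q$.
\end{lem}

\begin{proof}
Suppose first that $f$ vanishes on $\{\delta\le r\}$, where $r\in(0,1]$. Write
$Z=Z^{s,x}$. Let $\tau_0=s$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at
which $|Z-Z_{\tau_i}|=r/4$.

If $\delta(Z_{\tau_i})\le r/2$, then $f_t(Z_t)=0$ on $[\tau_i,\tau_{i+1}]$. Otherwise
$Z$ stays in $G^\circ$ on this interval, where it solves $\d Z=\sigma(Z)\d W$ by
(iii), so (F1) applies. In both cases the interval contributes at most
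$C\|f\|_{d+1}$, conditionally on $\F_{\tau_i}$.

By \eqref{Z}, $\P(\tau_{i+1}-\tau_i\ge cr^2|\F_{\tau_i})\ge\frac12$ on
$\{\tau_i<T\}$, where $c=1/(32C_0)$. Since
$$\sum_i1_{\{\tau_i<T\}}\big((\tau_{i+1}-\tau_i)\wedge cr^2\big)\le T+cr^2,$$
the expected number of $i$ with $\tau_i<T$ is at most $Cr^{-2}$. Thus
$N(f)\le Cr^{-2}\|f\|_{d+1}$.

For general $f$, put $n=2+2/\kappa$, $A_0=\{\delta>1\}$ and
$A_j=\{2^{-j}<\delta\le2^{1-j}\}$ for $j\ge1$. By H\"older's inequality and Lemma
\ref{L1},
$$N(f1_{A_j})\le N(|f|^n1_{A_j})^{1/n}N(1_{A_j})^{1-1/n}
\le C2^{2j/n-\kappa j(1-1/n)}\|f\|_q=C2^{-\kappa j/n}\|f\|_q .$$
Sum over $j$, recalling that no time is spent on $\partial G$.
\end{proof}

We now define
\begin{equation}\label{p0}
p_0=\frac{8q}\kappa,\qquad\text{and for $p\ge p_0$,}\qquad
\gamma=\frac{2q}p\le\frac\kappa4 .
\end{equation}
Note that $p_0>d+2$. By Lemma \ref{L2} and H\"older's inequality, for any measurable
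set $A$,
\begin{equation}\label{N}
N_I(f)\le C\|f\|_p|I|^{1-\gamma/2},\qquad
N_I(|f|^21_A)\le C\|f\|_p^2\,N_I(1_A)^{1-\gamma}.
\end{equation}
The Markov property also gives
$\E\big(\int_s^{s_1}|f_t(Z_t^{s,x})|\d t\big)^2\le2N_I(f)^2$ for $s\in I$.

The next lemma is a version of It\^o's formula which needs no regularity at the
boundary. The gradient in a stochastic or Lebesgue integral is set to zero on
$\partial G$.

\begin{lem}\label{L3}
Let $u$ be bounded and continuous on $[0,t_1]\times G$. Let $F$ satisfy
$\|F\|_p<\infty$ and vanish for $t>T$. Suppose that for all $(s,x)$,
$$M_t=u_t(Z_t^{s,x})+\int_s^tF_r(Z_r^{s,x})\,\d r,\qquad t\in[s,t_1],$$
is a martingale. Then $u\in W_{p,loc}^{1,2}([0,t_1)\times G^\circ)$,
$(\partial_t+L)u=-F$ there, and
$$M_t=u_s(x)+\int_s^t(\nabla u_r\,\sigma)(Z_r^{s,x})\,\d W_r .$$
\end{lem}

\begin{proof}
Let $D$ be an open ball with $\bar D\subset G^\circ$. Let $v^1$ be given by (F2) for
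$F1_D$, and let $v^2$ be given by (F3) with data $u-v^1$. Until it leaves $D$, the
process $Z$ solves $\d Z=\sigma(Z)\d W$. So (F1) and optional stopping give
$u=v^1+v^2$ on $[0,t_1]\times D$. This proves the regularity and the equation.

The martingale $M$ is square integrable and adapted to the filtration of $W$, so
$M=M_s+\int_s^\cdot\zeta_r\,\d W_r$ for some $\zeta$. Consider an interval which starts
at a rational time and ends at the exit from a rational ball $D$ as above. On this
interval, It\^o's formula shows that $\zeta_r=(\nabla u_r\,\sigma)(Z_r)$ a.e. These
countably many intervals cover $\{r\in(s,t_1):Z_r\in G^\circ\}$, which has full
measure by Lemma \ref{L1}.
\end{proof}

\begin{lem}\label{L4}
For bounded measurable $f$ and $t\in(0,T]$, we have
$\Lip(P_t^0f)\le Ct^{-1/2}\|f\|_\infty$.
\end{lem}

\begin{proof}
Let $g$ be bounded and Lipschitz, and $s\le T$. Put
$$Q_y=\frac{|g(Z_s^y)-g(Z_s^x)|}{|Z_s^y-Z_s^x|},\qquad\text{with } 0/0=0 .$$
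By \eqref{Z}, $|P_s^0g(y)-P_s^0g(x)|^2\le C|x-y|^2\,\E Q_y^2$. Moreover
$Q_y\le\Lip(g)$, and $Z_s^y\to Z_s^x$ in probability as $y\to x$. The reverse Fatou
lemma, applied along a.s.\ convergent subsequences, yields
\begin{equation}\label{com}
|\nabla P_s^0g|^2\le CP_s^0|\nabla g|^2 .
\end{equation}

Let $f$ be bounded and Lipschitz. By \eqref{Z}, $u_s=P_{t-s}^0f$ is continuous in
$(s,x)$ and Lipschitz in $x$. Lemma \ref{L3} with $F=0$, followed by {\bf(a2)}, Lemma
\ref{L1} and \eqref{com}, gives
$$\|f\|_\infty^2\ge\int_0^t\E|\nabla u_s\,\sigma|^2(Z_s^x)\,\d s
\ge\frac1C\int_0^tP_s^0|\nabla u_s|^2(x)\,\d s\ge\frac tC|\nabla P_t^0f|^2(x).$$
Since $G$ is convex, the assertion follows for Lipschitz $f$. For measurable $f$,
approximate in $L^1$ of the sum of the laws of $Z_t^x$ and $Z_t^y$, keeping the same
uniform bound.
\end{proof}

\section{Regularization representation of solutions}

From now on {\bf(a3)} holds, and solutions are considered on $[s,T]$. We first transfer
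the results of Section 2 to the equation with drift.

\begin{lem}\label{L5}
\begin{enumerate}
\item[$(1)$] For every $(s,x)$, the equation \eqref{E} has a weak solution on $[s,T]$.
\item[$(2)$] If $X$ is any solution starting from $(s,x)$ and
$I=[s_0,s_1]\subset[s,T]$, then
$$\E\bigg(\int_I|f_t(X_t)|\,\d t\,\bigg|\,\F_{s_0}\bigg)\le CN_I(f).$$
In particular, $X_t\in G^\circ$ for a.e.\ $(t,\omega)$.
\item[$(3)$] If $X$ is any solution and $(u,F)$ is as in Lemma $\ref{L3}$, then for
$t\le t_1\wedge T$,
$$\d u_t(X_t)=(\nabla u_t\,b_t-F_t)(X_t)\,\d t+(\nabla u_t\,\sigma)(X_t)\,\d W_t .$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=\sigma^{-1}b$. By \eqref{N}, $N_I(|\theta|^2)\le C|I|^{1-\gamma}$.
Khasminskii's lemma and the Markov property give
\begin{equation}\label{Kh}
\sup_{s\le T,\,x\in G}\E\exp\bigg(6\int_s^T|\theta_t(Z_t^{s,x})|^2\d t\bigg)\le C.
\end{equation}
So (1) follows from Novikov's criterion and Girsanov's theorem.

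Let $X$ be a solution. Write $\mathscr E$ for the stochastic exponential, and put
$$\tau_n=T\wedge\inf\Big\{t\ge s_0:\int_{s_0}^t|\theta_r(X_r)|^2\d r\ge n\Big\},
\qquad
\d\Q=\mathscr E\Big(-\int_{s_0}^{\cdot}\theta_r(X_r)\cdot\d W_r\Big)_{\tau_n}\d\P .$$
Almost surely $\tau_n=T$ for large $n$. The measure $\Q$ is equivalent to $\P$ and
agrees with it on $\F_{s_0}$. Under $\Q$, the process
$\tilde W=W+\int_{s_0}^{\cdot\wedge\tau_n}\theta_r(X_r)\d r$ is a Brownian motion
after time $s_0$.

Let $\tilde Z$ be the driftless solution driven by $\tilde W$ and starting from
$(s_0,X_{s_0})$. By (ii) and uniqueness for the driftless equation, $X=\tilde Z$ on
$[s_0,\tau_n]$. Hence
$$\frac{\d\P}{\d\Q}=\mathscr E(M)_T,\qquad
M=\int_{s_0}^{\cdot\wedge\tau_n}\theta_r(\tilde Z_r)\cdot\d\tilde W_r .$$
Since $\mathscr E(M)^2=\mathscr E(4M)^{1/2}\e^{3\langle M\rangle}$, \eqref{Kh} gives
$\E_\Q(\mathscr E(M)_T^2|\F_{s_0})\le C$ uniformly in $n$. Therefore
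$$\E\bigg(\int_{s_0}^{s_1\wedge\tau_n}|f_t(X_t)|\d t\bigg|\F_{s_0}\bigg)
\le C\,\E_\Q\bigg(\Big(\int_I|f_t(\tilde Z_t)|\d t\Big)^2\bigg|\F_{s_0}\bigg)^{1/2}
\le CN_I(f).$$
Letting $n\to\infty$ proves (2).

For (3), take $s_0=s$. Apply Lemma \ref{L3} to $\tilde Z$ under $\Q$, substitute
$\sigma(X)\d\tilde W=\sigma(X)\d W+b(X)\d t$ on $[s,\tau_n]$, and let $n\to\infty$.
\end{proof}

For $\lambda\ge1$ and $F$ with $\|F\|_p<\infty$, define
$$(R_\lambda F)_s(x)=\E\int_s^T\e^{-\lambda(t-s)}F_t(Z_t^{s,x})\,\d t,
\qquad s\in[0,T].$$
We extend $F$ and $R_\lambda F$ by zero for $t>T$. For a function of $(t,x)$, $\Lip$
denotes the Lipschitz constant in $x$, uniformly in $t$.

\begin{lem}\label{L6}
The function $u=R_\lambda F$ satisfies
$$\|u\|_\infty\le C\lambda^{\gamma/2-1}\|F\|_p,\qquad
\Lip(u)\le C\lambda^{\gamma/2-1/2}\|F\|_p .$$
Moreover, Lemma $\ref{L3}$ applies to the pair $(u,F-\lambda u)$ with $t_1=T+1$.
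\end{lem}

\begin{proof}
Split the integral according to $t-s\in(\tau,2\tau]$, where $\tau=2^{-i}T$ and
$i\ge1$. By the Markov property and \eqref{N}, the corresponding piece equals
$P_\tau^0g$ for a function $g$ with
$\|g\|_\infty\le C\e^{-\lambda\tau}\tau^{1-\gamma/2}\|F\|_p$. By Lemma \ref{L4}, its
Lipschitz constant is at most $C\e^{-\lambda\tau}\tau^{1/2-\gamma/2}\|F\|_p$. Summing
over $i$ gives both bounds.

For $s<s'$ we have
$$u_s(x)=\E\bigg(\e^{-\lambda(s'-s)}u_{s'}(Z_{s'}^{s,x})
+\int_s^{s'}\e^{-\lambda(t-s)}F_t(Z_t^{s,x})\,\d t\bigg).$$
Together with \eqref{Z} and \eqref{N}, this shows that $u$ is jointly continuous. It
also gives the required martingale property.
\end{proof}

For $r\in(0,1]$, mollifying $1_{\{\delta\le2r\}}$ at scale $r$ gives
$\chi_r\in C^\infty(\R^d;[0,1])$ such that
\begin{equation}\label{chi}
\chi_r=1\ \text{on}\ \{\delta\le r\},\quad
\chi_r=0\ \text{on}\ \{\delta\ge3r\},\quad
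r|\nabla\chi_r|+r^2|\nabla^2\chi_r|\le C.
\end{equation}

\begin{prp}\label{P1}
There are $j_0\ge1$ and maps $u^j:[0,T]\times G\to\R^d$, $j\ge j_0$, with the following
properties, where $r=2^{-j}$.
\begin{enumerate}
\item[$(1)$] $\|u^j\|_\infty\le Cr^{2-\gamma}$ and $\Lip(u^j)\le Cr^{1-\gamma}$.
\item[$(2)$] For every solution $X$ to \eqref{E},
\begin{equation}\label{rep}
\d u_t^j(X_t)=(4^ju_t^j-b_t)(X_t)\,\d t+(\nabla u_t^j\,\sigma)(X_t)\,\d W_t .
\end{equation}
\item[$(3)$] There is a measurable $H^j\ge0$ with $\|H^j\|_p\le Cr^{-\gamma}$ such that,
for a.e.\ $t$ and all $x,y$ with $\delta(x)>r$ and $|x-y|<r/4$,
$$|\nabla u_t^j(x)-\nabla u_t^j(y)|\le|x-y|\big(H_t^j(x)+H_t^j(y)\big).$$
\end{enumerate}
\end{prp}

\begin{proof}
Let $\lambda=4^j$. By Lemma \ref{L6}, if $j_0$ is large and $j\ge j_0$, the map
$v\mapsto\nabla R_\lambda(b+vb)$ is a contraction on the unit ball of the space of
bounded measurable matrix fields. So there is $u^j$ with
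$$u^j=R_\lambda F^j,\qquad F^j=b+\nabla u^j\,b,\qquad\|F^j\|_p\le2\|b\|_p .$$
Lemma \ref{L6} gives (1). Lemma \ref{L5}(3), applied to $(u^j,F^j-\lambda u^j)$, gives
(2).

Put $\varphi=1-\chi_{r/8}$ and $\tilde u=\varphi u^j$, extended by zero outside $G$. By
Lemma \ref{L3}, $\tilde u\in W^{1,2}_{p,loc}([0,\infty)\times\R^d)$ and
$$(\partial_t+L)\tilde u=\varphi(\lambda u^j-F^j)
+\nabla u^j\,\sigma\sigma^*\nabla\varphi+(L\varphi)u^j .$$
By (1) and \eqref{chi}, the right side has $\|\cdot\|_p$-norm at most $Cr^{-\gamma}$.
So (F2) gives
$$\sup_x\|\nabla^2\tilde u\|_{L^p([0,T]\times B(x,2))}\le Cr^{-\gamma}.$$

Let $\mathcal M$ be the Hardy--Littlewood maximal operator over balls of radius at most
$1$. For continuous $g\in W_{loc}^{1,1}(\R^d)$ and $|x-y|\le\frac12$, one has
$$|g(x)-g(y)|\le C_d|x-y|\big(\mathcal M|\nabla g|(x)+\mathcal M|\nabla g|(y)\big),$$
see e.g.\ \cite{CD}; the inequality holds at all Lebesgue points of $g$, hence
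everywhere. Apply it to $g=\nabla\tilde u_t$, and put
$H_t^j=C_d\mathcal M|\nabla^2\tilde u_t|$. The maximal inequality gives the bound on
$\|H^j\|_p$. Finally, $\tilde u=u^j$ near the points $x,y$ in (3).
\end{proof}

\section{Pathwise uniqueness}

\begin{prp}\label{P2}
Let $X$ and $Y$ be solutions starting from $(s,x)$ and $(s,y)$, on the same filtered
space and with the same Brownian motion. Then
$$\E\sup_{t\in[s,T]}|X_t-Y_t|^2\le C|x-y|^2 .$$
\end{prp}

Fix $I=[s_0,s_1]\subset[s,T]$ with $|I|\le1$, and write
$$h=X-Y,\qquad[g]_t=g_t(X_t)-g_t(Y_t),\qquad S=\E\sup_{t\in I}|h_t|^2 .$$
By Lemma \ref{L5}(2), $\int_s^T(|b_t(X_t)|+|b_t(Y_t)|)\d t$ has a finite second moment.
So $S<\infty$ by \eqref{osc}. We shall repeatedly use
\begin{equation}\label{wt}
\E\int_I|h_t|^2\big(|f_t(X_t)|+|f_t(Y_t)|\big)\d t\le CN_I(f)\,S .
\end{equation}
To prove this, let $a_t=\sup_{[s_0,t]}|h|^2$, which is adapted, continuous and
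increasing. Take a partition $s_0=t_0<\dots<t_k=s_1$, and put $a_{t_{-1}}=0$. By
summation by parts and Lemma \ref{L5}(2),
$$\E\sum_ia_{t_i}\int_{t_i}^{t_{i+1}}|f_t(X_t)|\d t
=\E\sum_i(a_{t_i}-a_{t_{i-1}})\int_{t_i}^{s_1}|f_t(X_t)|\d t\le CN_I(f)S .$$
Refine the partition and use monotone convergence. The same argument applies to $Y$.

The first of the next two lemmas controls a single scale near the boundary.

\begin{lem}\label{L7}
Let $j\ge j_0$, $r=2^{-j}$ and $w^j=u^j-u^{j+1}$. Then
$$\E\int_I1_{\{\delta(X_t)\le r\}}\big|[\nabla w^j\sigma]_t\big|^2\d t
\le Cr^{\kappa/4}S .$$
\end{lem}

\begin{proof}
Put $v=[w^j]$ and $\zeta=[\nabla w^j\sigma]$. When we subtract \eqref{rep} for $j+1$
from \eqref{rep} for $j$, the singular drift cancels. Thus
$$\d v_t=\beta_t\,\d t+\zeta_t\,\d W_t,\qquad\beta=[4^ju^j-4^{j+1}u^{j+1}] .$$
By Proposition \ref{P1}(1), $v$ and $\zeta$ are bounded, and
\begin{equation}\label{vb}
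|v_t|\le Cr^{1-\gamma}|h_t|,\qquad|\beta_t|\le Cr^{-1-\gamma}|h_t| .
\end{equation}

Let $\eta_t=\chi_r(X_t)$. The function $\chi_r$ is constant on $\{\delta\le r\}$, and
$\d X=b(X)\d t+\sigma(X)\d W$ while $X\in G^\circ$. Applying It\^o's formula between
successive visits to $\{\delta\le r/3\}$ and $\{\delta\ge2r/3\}$, we obtain
$$\d\eta_t=\eta_t^0\,\d t+\eta_t^1\cdot\d W_t,\qquad
\eta^0=(L\chi_r+b\cdot\nabla\chi_r)(X),\quad\eta^1=(\sigma^*\nabla\chi_r)(X).$$
This does not require $X$ to be a semimartingale. With $A=\{\delta\le3r\}$,
\eqref{chi} gives
$$\eta\le1_A(X),\qquad|\eta^1|\le\frac Cr1_A(X),\qquad
|\eta^0|\le\frac C{r^2}\big(1_A+r|b|\big)(X).$$
By It\^o's formula, $|\eta v|^2$ is the sum of a martingale and a process with
derivative
$$2\eta v\cdot(\eta\beta+\eta^0v+\zeta\eta^1)+|\eta\zeta+v\otimes\eta^1|^2 .$$
We have
$$|\eta\zeta+v\otimes\eta^1|^2\ge\tfrac12|\eta\zeta|^2-|v|^2|\eta^1|^2,\qquad
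|2\eta v\cdot\zeta\eta^1|\le\tfrac14|\eta\zeta|^2+4|v|^2|\eta^1|^2 .$$
Taking expectations and using \eqref{vb}, we arrive at
$$\frac14\E\int_I|\eta_t\zeta_t|^2\d t
\le\E|v_{s_1}|^2+Cr^{-2\gamma}\,\E\int_I|h_t|^2\big(1_A+r|b_t|\big)(X_t)\,\d t .$$
By \eqref{vb}, \eqref{wt}, Lemma \ref{L1} and \eqref{N}, the right side is at most
$$C\big(r^{2-2\gamma}+r^{-2\gamma}(r^\kappa+r)\big)S\le Cr^{\kappa/4}S .$$
Since $\eta_t=1$ when $\delta(X_t)\le r$, the proof is complete.
\end{proof}

\begin{lem}\label{L8}
For every $n\ge j_0$,
$$\bigg(\E\int_I\big|[\nabla u^n\sigma]_t\big|^2\d t\bigg)^{1/2}
\le C\big(2^{-\kappa n/8}+2^{\gamma n}|I|^{(1-\gamma)/2}\big)S^{1/2},$$
where $C$ does not depend on $n$ or $I$.
\end{lem}

\begin{proof}
For $x\in G^\circ$, let $J(x)$ be the least integer $j\ge n$ with $\delta(x)>2^{-j}$.
Then $n\le j<J(x)$ if and only if $j\ge n$ and $\delta(x)\le2^{-j}$. Since
$u^n=\sum_{n\le j<J}w^j+u^J$ for any $J\ge n$, we have for a.e.\ $(t,\omega)$
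\begin{equation}\label{dec}
[\nabla u^n\sigma]_t
=\sum_{j\ge n}1_{\{\delta(X_t)\le2^{-j}\}}[\nabla w^j\sigma]_t
+\sum_{j\ge n}1_{\{J(X_t)=j\}}[\nabla u^j\sigma]_t .
\end{equation}
By Lemma \ref{L7}, the first sum has $L^2(I\times\Omega)$-norm at most
$C2^{-\kappa n/8}S^{1/2}$.

For the second sum, let $r=2^{-j}$ and $\Phi^j=r^{-\gamma}+H^j$, so that
$\|\Phi^j\|_p\le Cr^{-\gamma}$. Suppose that $J(X_t)=j$, which implies
$\delta(X_t)>r$. If $|h_t|\ge r/4$, Proposition \ref{P1}(1) gives
$$|[\nabla u^j\sigma]_t|\le Cr^{1-\gamma}\le Cr^{-\gamma}|h_t| .$$
If $|h_t|<r/4$, we use Proposition \ref{P1}(3) and {\bf(a2)}. In both cases,
$$|[\nabla u^j\sigma]_t|\le
C|h_t|\big(\Phi_t^j(X_t)+\Phi_t^j(Y_t)1_{\{|h_t|<r/4\}}\big).$$

If $j>n$, then $\delta(X_t)\le2r$, and $\delta(Y_t)\le3r$ whenever $|h_t|<r/4$. So
\eqref{wt}, \eqref{N} and Lemma \ref{L1} give
$$\E\int_I1_{\{J(X_t)=j\}}|[\nabla u^j\sigma]_t|^2\d t
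\le CN_I\big((\Phi^j)^21_{\{\delta\le3r\}}\big)S
\le Cr^{\kappa(1-\gamma)-2\gamma}S .$$
By \eqref{p0}, $\kappa(1-\gamma)-2\gamma\ge\kappa/4$. For $j=n$, the same argument
without the indicator $1_{\{\delta\le3r\}}$ gives the bound
$C2^{2\gamma n}|I|^{1-\gamma}S$. Minkowski's inequality in \eqref{dec} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By (i) and (ii),
$$\sup_I|h|\le K\sup_{t\in I}\bigg|h_{s_0}+\int_{s_0}^t[b]_r\,\d r
+\int_{s_0}^t[\sigma]_r\,\d W_r\bigg| .$$
For $n\ge j_0$, \eqref{rep} gives
$$\int_{s_0}^t[b]_r\,\d r=[u^n]_{s_0}-[u^n]_t+4^n\int_{s_0}^t[u^n]_r\,\d r
+\int_{s_0}^t[\nabla u^n\sigma]_r\,\d W_r .$$
By Proposition \ref{P1}(1), the first three terms on the right are together bounded by
$C2^{-n(1-\gamma)}(1+4^n|I|)\sup_I|h|$. We estimate the two stochastic integrals by
Doob's inequality, {\bf(a2)} and Lemma \ref{L8}. Since $\gamma\le\frac14$ and
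$|I|\le1$, we obtain
$$S^{1/2}\le K\big(\E|h_{s_0}|^2\big)^{1/2}
+C\big(2^{-\kappa n/8}+4^n|I|^{1/4}\big)S^{1/2}.$$
Choose first $n$ and then $\varepsilon\in(0,1]$ such that the coefficient of $S^{1/2}$
on the right is at most $\frac12$ whenever $|I|\le\varepsilon$. Since $S<\infty$,
$$\E\sup_I|h|^2\le4K^2\,\E|h_{s_0}|^2,\qquad|I|\le\varepsilon .$$
The assertion follows by covering $[s,T]$ with at most $1+T/\varepsilon$ such
intervals.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Lemma \ref{L5}(1) gives a weak solution on $[s,T]$, and Proposition \ref{P2} with $x=y$
gives pathwise uniqueness. By (i), $\Gamma$ is continuous and non-anticipating. So the
argument of $\Gamma$ in \eqref{E} solves a path-dependent SDE with progressively
measurable coefficients. The Yamada--Watanabe theorem, in the form of \cite{Ku}, which
allows the constraint $\int_s^T|b_t(X_t)|^2\d t<\infty$, gives a strong solution on
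$[s,T]$. By uniqueness, the solutions for different $T$ are consistent. This proves
(1). Assertion (2) is Proposition \ref{P2}. \qed

\section{Proof of Theorem \ref{T2}}

(a) The proof of \eqref{com} used only the first estimate in \eqref{Z}. So Theorem
\ref{T1}(2) gives, for bounded Lipschitz $f$,
\begin{equation}\label{com2}
|\nabla P_{s,t}f|^2\le CP_{s,t}|\nabla f|^2,\qquad0\le s\le t\le T .
\end{equation}
By uniqueness and (ii), we also have $P_t=P_sP_{s,t}$.

(b) Fix $t\in(0,T]$ and a bounded Lipschitz $f$. For large $\lambda$, the contraction
argument in the proof of Proposition \ref{P1} solves
$$\tilde u_s=\e^{-\lambda(t-s)}P_{t-s}^0f
+\big(R_\lambda(1_{[0,t]}\nabla\tilde u\,b)\big)_s,\qquad s\in[0,t].$$
The function $u_s=\e^{\lambda(t-s)}\tilde u_s$ is bounded, continuous and Lipschitz in
$x$, with $u_t=f$. The pair $(u,1_{[0,t]}\nabla u\,b)$ satisfies the hypothesis of
Lemma \ref{L3} with $t_1=t$. By Lemma \ref{L5}(3), every solution satisfies
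\begin{equation}\label{mart}
\d u_s(X_s)=(\nabla u_s\,\sigma)(X_s)\,\d W_s .
\end{equation}
Hence $u_s=P_{s,t}f$ and
$$P_tf^2-(P_tf)^2=\int_0^tP_s|\nabla u_s\,\sigma|^2\,\d s .$$
Solutions spend no time on $\partial G$. So by {\bf(a2)}, the right side is comparable
to $\int_0^tP_s|\nabla u_s|^2\d s$. By \eqref{com2},
$$C^{-1}|\nabla P_tf|^2\le P_s|\nabla u_s|^2\le CP_t|\nabla f|^2 .$$
This proves (1). The bound on $\Lip(P_tf)$ in (2) then follows as in Lemma \ref{L4}.

(c) Now let also $f\ge1$, so that $u\ge1$. Put
$$g(s,z)=P_s(\log u_s)(z),\qquad\Theta(s,z)=P_s|\nabla\log u_s|^2(z).$$
By \eqref{mart} and It\^o's formula,
$$g(s,z)=\log P_tf(z)-\frac12\int_0^sP_r|(\nabla\log u_r)\sigma|^2(z)\,\d r .$$
Thus $g$ is Lipschitz in $s$, and there is $c>0$ such that
$\partial_sg\le-c\,\Theta$ for each $z$ and a.e.\ $s$. By \eqref{com2}, $g$ is
Lipschitz in $z$ and $|\nabla g(s,\cdot)|^2\le C\Theta(s,\cdot)$.

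Therefore $\bar g(s,a)=g(s,x+a(y-x))$ is Lipschitz on $[0,t]\times[0,1]$, and almost
everywhere
$$\partial_s\bar g+\frac1t\partial_a\bar g
\le-c\,\Theta+\frac{|x-y|}t\sqrt{C\Theta}\le\frac{C|x-y|^2}{4ct^2}.$$
By Fubini's theorem and continuity, this inequality can be integrated along the
diagonal from $(0,0)$ to $(t,1)$. Since $\bar g(t,1)=P_t\log f(y)$ and
$\bar g(0,0)=\log P_tf(x)$, we obtain the log-Harnack inequality for Lipschitz $f$. For
bounded measurable $f\ge1$, approximate in $L^1$ of the sum of the laws of $X_t^{0,x}$
and $X_t^{0,y}$ by Lipschitz functions with values in $[1,\|f\|_\infty]$. \qed

\end{document}
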